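\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Kostant's theorem in small characteristic]{Kostant's theorem in small characteristic for parabolic subalgebras of $\gl_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebra cohomology, Kostant's theorem, torsion primes, Jantzen sum formula, translation functors}

\begin{abstract}
For the nilradical of a parabolic subalgebra of $\gl_N$ we determine the primes at which the integral cohomology has torsion. These are the characteristics in which Kostant's theorem fails. The answer was known for Borel subalgebras. We give it for every parabolic subalgebra and every prime $p$, except when the block sizes are $2,2,2p-2$. The proof combines a sum formula for the torsion with translation functors.
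\end{abstract}

\maketitle

\section{Introduction}

A composition $\bn=(n_1,\dots,n_r)$ of $N$ determines a parabolic subalgebra of $\gl_N(\Z)$. Its Levi group is $\LL=GL_{n_1}\times\dots\times GL_{n_r}$, and its nilradical $\n$ is the Lie ring of strictly block upper triangular matrices. In \cite{Ko} Kostant computes the $\LL$-module $H^*(\n,\Q)$. One says that Kostant's theorem holds in characteristic $p$ if $H^*(\n,\F_p)$ has the same character. This happens exactly when $H^*(\n,\Z)$ has no $p$-torsion.

There is no $p$-torsion if $p\geq N-1$. For the Borel subalgebra this is due to Dwyer \cite{Dw}, see also \cite{FP}. For all parabolic subalgebras it is a case of the theorem of Polo and Tilouine \cite[2.1]{PT}. For the Borel subalgebra the bound is sharp, by a result of Kunkel reported in \cite{Dw}. Lampret and Vavpeti\v{c} \cite{LV} extend this to prime powers, and \cite[Theorem 5.1.1]{UGA} treats the Borel subalgebras of the other root systems. For other parabolic subalgebras the bound need not be sharp: an abelian nilradical has no torsion at all. The question of when Kostant's theorem holds for a given parabolic subalgebra at a small prime was left open in \cite{UGA}, compare \cite[6.5]{UGA2}. The Heisenberg algebras are treated in \cite{CJ}, but we know of no general criterion.

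We answer this question for $\gl_N$. Let $e$ be the number of even parts of $\bn$. We show that $H^*(\n,\Z)$ has $p$-torsion if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $r\geq 4$ and $p\leq N-2$;
\item[(b)] $r=3$ and $2p<N-e$;
\item[(c)] $r=3$, the parts are at least $2,3,3$ in some order, and $p\leq N-4$.
\end{enumerate}
There is one exception to this statement. If $\bn$ is a permutation of $(2,2,2p-2)$, our proof does not decide the prime $p$, although it decides all other primes for that $\bn$. We expect no $p$-torsion in this case.

With three blocks, the bound on the torsion primes is thus about $N/2$ or about $N$, depending on the sizes of the two smallest blocks. In characteristic $5$, for instance, Kostant's theorem holds for $(1,4,4)$ and $(2,2,5)$ and fails for $(2,3,4)$ and $(3,3,3)$. Parity matters as well. In characteristic $3$ it holds for $(1,2,4)$ and fails for $(1,3,3)$.

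To find torsion we express its Euler characteristic through the $p$-adic valuations of the eigenvalues of Kostant's Laplacian. This is an equivariant form of the relation between Reidemeister torsion and the orders of torsion groups \cite{Ch}, and it plays the role of Jantzen's sum formula \cite[II.8.19]{Ja}, \cite{AK}. It detects torsion in three minimal situations, from which the others follow. An Euler characteristic cannot show that torsion is absent. For that we use translation functors to move a supposed torsion class to simpler linkage classes, until it would have to lie in the kernel of the Laplacian.

\section{Preliminaries}

We fix $p$ and $\bn$. The \emph{blocks} are the consecutive intervals of $\{1,\dots,N\}$ of lengths $n_1,\dots,n_r$. A \emph{module} is a rational $\LL$-module which is finitely generated over $\Z_p$.

\subsection{Labels and types}

Put $\rho=(N-1,\dots,1,0)$. A \emph{label} is a vector $x\in\Z^N$ which decreases strictly on each block. We write $\chi(x)$, $\Delta(x)$ and $L(x)$ for the Weyl character, the Weyl module and the simple module of $\LL$ over $\F_p$ with highest weight $x-\rho$. They are products over the blocks.

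The \emph{block sums} of $x$ are the sums of its entries over each block. The \emph{type} of $x$ records, for each block, the multiset of the residues modulo $p$ of its entries. A type is \emph{balanced} if the union of these multisets is the multiset of residues of $\rho$.

By the linkage principle \cite[II.6]{Ja}, every module $M$ is a direct sum of modules $M_\tau$ whose composition factors have type $\tau$. The centre of $\LL$ decomposes $M_\tau$ further according to block sums. If $L(x)$ is a composition factor of $\Delta(y)$, then $x$ and $y$ have the same type and the same block sums, and $y$ dominates $x$ on each block. Hence, for each block $I$,
\begin{equation}\label{dom}
\sum_{j\in I}x_j^2\leq\sum_{j\in I}y_j^2,\quad\text{with equality only if $x=y$ on $I$.}
\end{equation}

\subsection{Translation functors}

Let $V=V_1\oplus\dots\oplus V_r$ be the natural module of $GL_N$, and let $t$ be a residue. For $M$ of type $\tau$, let $F^i_tM$ be the summand of $V_i\otimes M$ whose type arises from $\tau$ by changing one residue $t$ in block $i$ to $t+1$. Let $E^i_tM$ be the summand of $V_i^*\otimes M$ defined by the opposite change.

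These functors are exact and biadjoint, and they commute with taking the torsion submodule. They send Weyl modules to modules with a Weyl filtration. By Pieri's rule, $F^i_t\chi(x)$ is the sum of the $\chi(x')$ over all labels $x'$ obtained by adding $1$ to an entry of residue $t$ in block $i$. Similarly $E^i_t$ subtracts $1$ from an entry of residue $t+1$. The next lemma is a special case of the results of \cite{BK}. We include the short proof.

\begin{lemma}\label{trans}
Suppose that block $i$ of $x$ has $a$ entries of residue $t$ and $b$ entries of residue $t+1$. Write $E=E^i_t$ and $F=F^i_t$.
\begin{enumerate}
\item If $a>b$, then $FL(x)\neq0$. If $a<b$, then $EL(x)\neq0$. If $a=b$, then $EL(x)$ and $FL(x)$ are both zero or both non-zero.
\item If $a=b=1$ and the entry of residue $t$ is the larger of the two, then $EL(x)$ and $FL(x)$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
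By Pieri's rule, $EF-FE$ acts on characters of this type as multiplication by $a-b$. By adjunction, $EFL(x)=0$ implies $FL(x)=0$, and $FEL(x)=0$ implies $EL(x)=0$. This gives (1).

In (2) let $u>v$ be the two entries. For each $y$ of the same type as $x$, the module $F\Delta(y)$ is zero or a Weyl module $\Delta(y')$, and $F\Delta(x)=\Delta(x')$. So $L(x')$ occurs in $FL(y)$ for some composition factor $L(y)$ of $\Delta(x)$. As $FL(y)$ is a quotient of $\Delta(y')$ and a subquotient of $\Delta(x')$, we get $y'=x'$. Thus either $y=x$, or $y$ arises from $x$ by replacing $u,v$ with $u+1,v-1$. The latter contradicts \eqref{dom}.
\end{proof}

\section{The cochain complex}

Let $C(U)=\Lambda^\bullet\n^*\otimes U$ be the cochain complex with coefficients in $U$, and put $C=C(\Z_p)$. We denote by $\xi_{jk}\in\n^*$ the basis dual to the matrix units. Let $T=\bigoplus_i T^i$ be the torsion submodule of $H^*(C)$. We call $x$ a \emph{torsion label} if $L(x)$ is a composition factor of $T$, and we then say that its type \emph{carries torsion}.

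\subsection{Kostant's Laplacian}

The $j$-th coordinate of a weight of $C$ is at most the number of indices in the blocks before $j$. It is at least minus the number of indices in the blocks after $j$. Therefore, if $x$ is a label and $x-\rho$ is a weight of $C$, all entries of $x$ lie in $[0,N-1]$.

Give $\Lambda^\bullet\n^*$ the form for which the monomials in the $\xi_{jk}$ are orthonormal. It is contravariant for $\LL$. Let $\square=dd^*+d^*d$. A label $y$ is a \emph{constituent} if $\chi(y)$ occurs in $\ch C$. It is \emph{extremal} if it is a permutation of $\rho$.

\begin{thm}[\cite{Ko}, Section 5]\label{kostant}
Over $\Q$, the operator $\square$ acts on the isotypic component of a constituent $y$ by the scalar
$$c(y)=\tfrac12\bigl(|\rho|^2-|y|^2\bigr)\geq0 .$$
This scalar vanishes exactly when $y$ is extremal. The character of $H^*(\n,\Q)$ is the sum of the $\chi(y)$ over all extremal labels.
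\end{thm}

\begin{lemma}\label{nonext}
If $x$ is a torsion label, then $L(x)$ is a composition factor of $\Delta(y)$ for some constituent $y$ with $c(y)>0$.
\end{lemma}

\begin{proof}
The module $T^i$ is a quotient of the saturation of $d(C^{i-1})$. Rationally $\square$ is invertible on the image of $d$.
\end{proof}

\subsection{Linkage}

\begin{lemma}\label{link}
Let $U$ be an exterior power of $V$ or $V^*$, with highest weight $\lambda$. Then $C(U)_\tau$ is acyclic unless the multiset of all residues of $\tau$ is that of $\lambda+\rho$. In particular, only balanced types carry torsion.
\end{lemma}

\begin{proof}
It suffices to show this modulo $p$. Let $z$ be a $GL_N$-invariant element of the enveloping algebra of $\gl_N$, and let $z'$ be its Harish-Chandra projection to the enveloping algebra of the Levi subalgebra. Then $z$ and $z'$ induce the same operator on $\n$-cohomology \cite{CO}. Indeed, they agree in degree $0$, and the usual dimension shifting argument works over any field. Take for $z$ the coefficients of the Capelli determinant. They act on a highest weight vector of weight $x-\rho$ by the elementary symmetric functions of the entries of $x$. So if $L(x)$ occurs in the cohomology, the entries of $x$ and of $\lambda+\rho$ agree modulo $p$ up to order.
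\end{proof}

\begin{lemma}\label{triangle}
Let $t\not\equiv N-1$, and let $\sigma$ arise from a balanced type by changing one residue $t$ to $t+1$. For each block $i$ in which $\sigma$ has a residue $t+1$, let $\tau_i$ be the type obtained by changing it to $t$. Then there is an acyclic filtered complex whose graded pieces, apart from acyclic ones, are quasi-isomorphic to the complexes $F^i_tC_{\tau_i}$.

The same holds for the functors $E^i_t$ if $t+1\not\equiv0$ and the roles of $t$ and $t+1$ are exchanged.
\end{lemma}

\begin{proof}
The complex $C(V)_\sigma$ is acyclic by Lemma \ref{link}. The block filtration of $V$ gives it a filtration with graded pieces $(V_i\otimes C)_\sigma$. By Lemma \ref{link} again, only the balanced summands of $C$ contribute to their cohomology. For $E^i_t$ use $V^*$.
\end{proof}

The lemma applies separately to each choice of block sums. If only two graded pieces remain, their cohomology is the same up to a shift of degree.

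\subsection{Changing the composition}

For Borel subalgebras, both parts of the following lemma appear in \cite[Section 2]{LV}.

\begin{lemma}\label{change}\leavevmode
\begin{enumerate}
\item Let $\bn'$ arise from $\bn$ by lowering one part by $1$. If $\bn'$ has $p$-torsion, so does $\bn$. If a torsion label of $\bn$ has an entry $0$ or $N-1$, then some such $\bn'$ has $p$-torsion.
\item The composition $(n_1,n_2,n_3)$ has $p$-torsion if and only if $(n_2,n_3,n_1)$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix an index $j$. The weight spaces of $C$ with the largest possible $j$-th coordinate form a direct summand. It consists of the elements $\omega\wedge\eta$, where $\omega$ is the product of all $\xi_{kj}$ and $\eta$ does not involve $j$. Let $d'$ be the differential with $j$ deleted. Each term of $d(\omega\wedge\eta)$ outside $\pm\omega\wedge d'\eta$ has a repeated factor. So this summand is a shift of the complex for $\bn'$. The same holds for the smallest possible $j$-th coordinate. If $x_j=N-1$ or $x_j=0$, the weight $x-\rho$ belongs to one of these summands.

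(2) Let $a,b,c$ run through the three blocks, and let $\iota_{jk}$ be the contraction dual to $\xi_{jk}$. Then $d=-\sum\xi_{ab}\xi_{bc}\iota_{ac}$. The Hodge star in the variables $\xi_{ab}$ and $\xi_{ac}$ turns this into $\pm\sum\xi_{bc}\xi_{ca}\iota_{ba}$. Up to sign, this is the differential for $(n_2,n_3,n_1)$.
\end{proof}

\section{The sum formula}

Define integers $m(y)$ by $\sum_i(-1)^i\,i\,\ch C^i=\sum_y m(y)\chi(y)$. Let $v_p$ be the $p$-adic valuation.

\begin{prop}\label{sum}
Suppose that $L(x)$ is not a composition factor of $\Delta(y)$ for any extremal $y$. Then
$$2\sum_i(-1)^i\,[T^i:L(x)]=\sum_y v_p(c(y))\,m(y)\,[\Delta(y):L(x)],$$
where $y$ runs over the non-extremal constituents.
\end{prop}

\begin{proof}
We work over $\Z_{(p)}$, where the form is positive definite. For an $\LL$-stable lattice $M$ in a subspace of $C^i\otimes\Q$, put
$$\delta(M)=\sum_\mu v_p(\det M_\mu)\,e^\mu,$$
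where $\det M_\mu$ is the Gram determinant of the weight space. The dual lattice of $M$ is again $\LL$-stable. Comparing it with $M$ shows that $\delta(M)$ is an integral combination of the characters of the composition factors of $M/pM$.

Let $B^i=d(C^{i-1})$, with saturation $\overline B^i$. Let $K^i$ be the orthogonal projection of $\ker d$ to the orthogonal complement of $B^i$; this is a lattice in $\ker\square$. Let $Q^i$ be the projection of $C^i$ to the orthogonal complement of $\ker d$. Since $C^i$ is unimodular and $T^i=\overline B^i/B^i$,
$$\delta(\overline B^i)+\delta(K^i)+\delta(Q^i)=0,\qquad \delta(B^i)=\delta(\overline B^i)+2\ch T^i .$$
Here $\ch T^i$ counts the lengths of the weight spaces. The map $d:Q^i\to B^{i+1}$ is an isomorphism, and $(du,du)=(\square u,u)$ for $u\in Q^i$. If $b_i(y)$ is the multiplicity of $\chi(y)$ in $\ch B^i$, we obtain
$$\delta(B^{i+1})=\delta(Q^i)+\sum_y v_p(c(y))\,b_{i+1}(y)\chi(y).$$
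Take the alternating sum. The terms $\delta(\overline B^i)$ cancel. For non-extremal $y$ the multiplicity of $\chi(y)$ in $\ch C^i$ is $b_i(y)+b_{i+1}(y)$, so $\sum_i(-1)^ib_i(y)=m(y)$. Hence
$$2\sum_i(-1)^i\ch T^i=\sum_y v_p(c(y))\,m(y)\chi(y)+\sum_i(-1)^i\delta(K^i).$$
By the hypothesis and Theorem \ref{kostant}, $L(x)$ does not occur in the last sum.
\end{proof}

For $z\in\Z^N$, let $\varepsilon(z)$ be the sign of $z$ if $z$ is a permutation of $\rho$, and $0$ otherwise. For indices $P$ and $Q$, let $s(P,Q)$ be $1$, $0$ or $-1$ according as the block of $P$ comes after, equals, or comes before the block of $Q$. We use the same notation for blocks.

\begin{lemma}\label{coeff}
We have $m(y)=-\sum_\alpha\sum_{j\geq1}\varepsilon(y+j\alpha)$, where $\alpha$ runs over the roots of $\n$.

In particular, suppose that the multiset of entries of $y$ arises from that of $\rho$ by replacing two values $g,g'$ with $a,b$, where $g<a<b<g'$ and $g+g'=a+b$. Let $P,P'$ be the positions of $a$ and $Q,Q'$ those of $b$. Let $z$ arise from $y$ by putting $g$ at $P$ and $g'$ at $Q$. Then
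\begin{equation}\label{linking}
m(y)=-\varepsilon(z)\bigl(s(P,Q)-s(P',Q)-s(P,Q')+s(P',Q')\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
$$\sum_i(-1)^i\,i\,\ch C^i=-\sum_\alpha\frac{e^{-\alpha}}{1-e^{-\alpha}}\prod_\beta(1-e^{-\beta}),$$
where $\alpha$ and $\beta$ run over the roots of $\n$. Multiply by $e^\rho\prod_\gamma(1-e^{-\gamma})$, the product being over the positive roots of $\LL$. Then use Weyl's character and denominator formulas and compare the coefficients of $e^y$. This gives the first claim.

In the special case, a non-zero term changes one entry $a$ and one entry $b$, lying in different blocks. The earlier of the two becomes $g'$ and the later becomes $g$. Exchanging $P$ with $P'$, or $Q$ with $Q'$, changes the sign of $\varepsilon(z)$. This gives \eqref{linking}.
\end{proof}

\section{The torsion primes}

Recall that $e$ is the number of even parts of $\bn$. Our main result is the following.

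\begin{thm}\label{main}
Assume that $\bn$ is not a permutation of $(2,2,2p-2)$. Then $H^*(\n,\Z)$ has $p$-torsion if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $r\geq 4$ and $p\leq N-2$;
\item[(b)] $r=3$ and $2p<N-e$;
\item[(c)] $r=3$, the parts are at least $2,3,3$ in some order, and $p\leq N-4$.
\end{enumerate}
\end{thm}

\subsection{Double residues}

Suppose that $N\leq2p+1$. A residue is \emph{double} if exactly two entries of $\rho$ have it. We represent the double residues by $0,\dots,N-p-1$ if $N\leq 2p$, and by $1,\dots,p-1$ if $N=2p+1$.

Let $y$ be a label of balanced type with entries in $[0,N-1]$. An entry of double residue $u$ is either $u$ or $u+p$, and we call it \emph{low} or \emph{high} accordingly. Let $h_u\in\{0,1,2\}$ be the number of high entries of residue $u$. If $N\leq 2p$ and $y$ has the same total sum as $\rho$, then
\begin{equation}\label{norm}
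\sum_u(h_u-1)=0,\qquad c(y)=-p\sum_u(h_u-1)\,u .
\end{equation}

In a balanced type, a double residue is \emph{inert} if it occurs twice in one block, and \emph{active} otherwise. An inert residue $u$ contributes the entries $u$ and $u+p$. A block of $y$ is \emph{sorted} if, reading its active residues in increasing order, no high entry precedes a low one. These notions follow the weight diagrams of \cite{BS}.

\subsection{Existence of torsion}

\begin{prop}\label{exist}
There is $p$-torsion in each of the following cases:
\begin{enumerate}
\item $r\geq4$ and $N=p+2$;
\item $r=3$, all parts are odd, and $N=2p+1$;
\item $r=3$, the parts are at least $2,3,3$ in some order, and $N=p+4$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we give a label $x$ to which Proposition \ref{sum} applies with non-zero right hand side. Only labels $y$ with entries in $[0,N-1]$ and with the type and block sums of $x$ can contribute.

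(1) Put the entries $p,1,p,1$, in this order, into four different blocks. Fill the remaining positions with $2,\dots,p-1$. The type and the block sums force $y=x$. We have $c(x)=p$, and $m(x)=\pm2$ by \eqref{linking}.

(2) Put one entry $p$ into each block. Fill the blocks with the pairs $\{u,u+p\}$ for $1\leq u\leq p-1$, keeping each pair in one block. Again $y=x$ is forced, and $c(x)=p^2$. The sum in Lemma \ref{coeff} has three non-zero terms. They replace the three entries $p$ by $(2p,0,p)$, $(2p,p,0)$ and $(p,2p,0)$. So $m(x)=\pm1$, and the right hand side is $\pm2$.

(3) Here $p\geq5$. Name the blocks $X,Y,Z$ so that their sizes are at least $3,3,2$; they may occur in any order. Give $X$ the residues $0,1,3$, give $Y$ the residues $0,2,3$, and give $Z$ the residues $1,2$. Fill the remaining positions with $4,\dots,p-1$ in a fixed way. We describe each block of a label by a word which lists its active entries by increasing residue, with $1$ for high and $0$ for low. Let
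$$x=(110,\ 100,\ 01).$$

For a single block with word $w$, Jantzen's sum formula \cite[II.8.19]{Ja} takes the following form. The sum of the characters of the positive steps of the Jantzen filtration of $\Delta(w)$ is $\sum(-1)^k\chi(w')$. Here $w'$ arises from $w$ by exchanging a letter $0$ with a later letter $1$, and $k$ is the number of letters between them.

Thus $\Delta(110)$ is simple. The sum for $101$ is $\chi(110)$, and the sum for $011$ is $\chi(101)-\chi(110)=\ch L(101)$. So $L(110)$ has multiplicities $1,1,0$ in $\Delta(110)$, $\Delta(101)$, $\Delta(011)$. In the same way, $L(100)$ has multiplicities $1,1,0$ in $\Delta(100)$, $\Delta(010)$, $\Delta(001)$. Finally $L(01)$ does not occur in $\Delta(10)$. The labels $y$ with $[\Delta(y):L(x)]\neq0$ are therefore $x$ and
$$y_1=(101,100,01),\qquad y_2=(110,010,01),\qquad y_3=(101,010,01),$$
each with multiplicity one. By \eqref{norm}, $c(x)=3p$, $c(y_1)=c(y_2)=p$ and $c(y_3)=-p$. So none of them is extremal, and $y_3$ is not a constituent.

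Both repeated values of $x$ lie in $X$ and $Y$, so $m(x)=0$ by \eqref{linking}. Put $\kappa=s(X,Y)+s(Y,Z)+s(Z,X)=\pm1$. In $y_1$ the value $1$ lies in $X,Z$ and the value $p$ in $X,Y$. In $y_2$ the value $3$ lies in $X,Y$ and the value $p+2$ in $Y,Z$. Apply \eqref{linking} with $P,Q\in X$ for $y_1$, and with $P,Q\in Y$ for $y_2$. This gives $m(y_k)=\kappa\,\varepsilon(z_k)$, where $z_1$ and $z_2$ agree on $Z$ and
\begin{align*}
z_1|_X&=(p+3,\,p+1,\dots,0), & z_1|_Y&=(p,\dots,3,\,2),\\
z_2|_X&=(p+1,\,p,\dots,3), & z_2|_Y&=(p+3,\dots,2,\,0).
\end{align*}
The dots stand for the fixed entries. These vectors differ by two $3$-cycles, so $m(y_1)=m(y_2)=\pm1$. The right hand side in Proposition \ref{sum} is $\pm2$.
\end{proof}

\begin{remark}
Draw the cup diagrams \cite{BS} of the three blocks on three half-planes with a common boundary, as in Dynnikov's presentation of links \cite{Dy}. The label in (3) then becomes a clasp of two strands. The proofs do not use this picture.
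\end{remark}

\subsection{The case $N\leq2p$}

Given two consecutive residues $t$ and $t+1$, we describe a type by listing the blocks in which they occur. Thus $(jk\,|\,ik)$ has $t$ in blocks $j,k$ and $t+1$ in blocks $i,k$. The other residues stay fixed.

\begin{lemma}\label{moves}
Let $N\leq 2p+1$, and let $t$ and $t+1$ be representatives of double residues.
\begin{enumerate}
\item Suppose that $\tau$ carries torsion, $t$ is inert and $t+1$ is active. Then the type with $t$ and $t+1$ exchanged carries torsion.
\item Suppose that a torsion label of type $(jk\,|\,ik)$, with $i,j\neq k$, is high at $t$ and low at $t+1$ in block $k$. Then $(ij\,|\,kk)$ carries torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $t\not\equiv N-1$ and $t+1\not\equiv0$, so Lemma \ref{triangle} applies. For $i\neq k$ and any $j$, the types $\sigma=(j\,|\,ikk)$ and $\sigma=(ikk\,|\,j)$ give isomorphisms, up to shift,
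\begin{align}
H^*(F^k_tC_{(jk|ik)})&\cong H^*(F^i_tC_{(ij|kk)}),\label{isoF}\\
H^*(E^k_tC_{(ik|jk)})&\cong H^*(E^i_tC_{(kk|ij)}).\label{isoE}
\end{align}
Part (2) follows from \eqref{isoF} and Lemma \ref{trans}(2).

For (1), suppose first that $\tau=(kk\,|\,ik)$. By Lemma \ref{trans}(1), $F^k_t$ kills no simple module of this type. Now apply \eqref{isoF} with $j=k$.

Otherwise $\tau=(kk\,|\,ij)$ with $i,j,k$ distinct. Then $E^i_t$ kills no simple module of type $\tau$. By \eqref{isoE}, there is a torsion label $x$ of type $(ik\,|\,jk)$ with $E^k_tL(x)\neq0$. By Lemma \ref{trans}(1), also $F^k_tL(x)\neq0$. Now apply \eqref{isoF} with $i$ and $j$ exchanged.
\end{proof}

\begin{prop}\label{small}
If $N\leq p+1$, then $T=0$. If $r=3$, $N\leq2p$ and $T\neq0$, then condition {\rm(c)} holds.
\end{prop}

\begin{proof}
If $N\leq p+1$, then $c(y)=0$ for every balanced constituent $y$, by \eqref{norm}. So $T=0$ by Lemmas \ref{nonext} and \ref{link}.

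Now let $r=3$. Call a balanced type \emph{large} if the numbers of active residues in the three blocks are at least $2,3,3$ in some order. A large type has at least four active residues, so its existence implies (c). We show that only large types carry torsion.

Suppose not. Among the types which carry torsion and are not large, choose $\tau$ with the fewest active residues, and then with the smallest sum of active residues. The moves in Lemma \ref{moves} do not increase the number of active residues in any block, and the second move decreases their total number. So the active residues of $\tau$ are $0,\dots,k-1$ for some $k$. Moreover, in a torsion label $x$ of type $\tau$, every block whose active residues are consecutive is sorted.

Choose $y$ as in Lemma \ref{nonext}. Among the possible entries of a block with given residues and given sum, the sorted choice has the largest sum of squares. By \eqref{dom}, $y$ therefore agrees with $x$ on every sorted block of $x$.

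Suppose that one block contains all active residues. Then $h_u(y)\leq1$ at its low entries and $h_u(y)\geq1$ at its high entries, and the low entries come first. Also $h_u(y)=1$ at inert residues. So \eqref{norm} gives $c(y)\leq0$, a contradiction.

Hence each of the three pairs of blocks shares an active residue. As $\tau$ is not large, two blocks have exactly two active residues, and so $k=3$. Name the blocks so that $X$ contains $0,1$, $Y$ contains $1,2$, and $Z$ contains $0,2$. Then $X$ and $Y$ are sorted. Since $c(y)>0$, the triple $(h_0,h_1,h_2)$ of $y$ is $(2,0,1)$, $(1,2,0)$ or $(2,1,0)$. The first is impossible because $X$ is sorted, and the second because $Y$ is sorted. In the third case we find:
\begin{enumerate}
\item[$(*)$] In $x$, both active entries of $X$ are high, both active entries of $Y$ are low, and exactly one active entry of $Z$ is high.
\end{enumerate}
This argument applies to every torsion label of this shape, whatever the order of the blocks.

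Now take $t=1$, so that $\tau=(XY\,|\,YZ)$, and apply Lemma \ref{triangle} to $\sigma=(Y\,|\,XYZ)$. The three types involved are $\tau$, $(YY\,|\,XZ)$ and $\tau'=(YZ\,|\,XY)$. By Lemma \ref{trans}, $F^X_1L(x)\neq0$. Restrict to the block sums of this module.

In $x$, the entries of $Y$ of residues $1,2$ add up to $3$. In $F^Y_1C_{(YY|XZ)}$ they add up to $p+3$. The other entries of $Y$ are determined by the type. So this piece vanishes, and $F^Z_1C_{\tau'}$ has torsion in its cohomology with these block sums. Hence $\tau'$ has a torsion label in which exactly one active entry of $Z$ is high. But in $\tau'$ the block $Z$ contains the residues $0,1$, so by $(*)$ both of its active entries are high. This is a contradiction.
\end{proof}

\subsection{The case $N=2p+1$}

\begin{prop}\label{border}
Let $r=3$ and $N=2p+1$. Suppose that $\bn$ has one part $1$ and two even parts, or that it has two parts $2$. Then $T=0$.
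\end{prop}

\begin{proof}
By Lemma \ref{change}(2), we may assume that the part $1$ comes first in the first case, and that the parts $2$ come first and last in the second case.

By Proposition \ref{small}, lowering any part gives a composition without $p$-torsion. By Lemma \ref{change}(1), a torsion label then has no entry $0$ or $2p$. So its three entries of residue $0$ all equal $p$. In particular:
\begin{enumerate}
\item[$(**)$] A type carries no torsion unless the residue $0$ occurs in all three blocks.
\end{enumerate}

Suppose that $T\neq0$. Choose a type $\tau$ carrying torsion with the fewest active residues, and then with the smallest sum of active residues. Let $x$ be a torsion label of type $\tau$. By Lemma \ref{moves}(1), the active residues are $1,\dots,k$. We have $k\geq1$ because two blocks have even size.

In the first case, both even blocks contain all active residues. In the second case, each block of size $2$ contains exactly one. Then either $k=1$, or $k=2$ and the middle block contains both. So the active residues of each block are consecutive, and all blocks of $x$ are sorted by Lemma \ref{moves}(2).

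Let $X$ and $Y$ be the blocks containing the residue $1$, and let $Z$ be the third block. One of $X,Y$ contains all active residues. Since $x$ has the same total sum as $\rho$, we have $\sum_u(h_u-1)=0$. If both entries of residue $1$ were high, we would have $h_1=2$ and $h_u\geq1$ for all $u$, which is impossible. So we may assume that $Y$ contains the entry $1$. From now on $t=0$, so that $\tau=(XYZ\,|\,XY)$.

\smallskip
\emph{Case 1: $X$ contains the entry $p+1$.} Then all active entries of $X$ are high. By Lemma \ref{trans}(2), $E^Y_0L(x)\neq0$. Apply Lemma \ref{triangle} to $(XYYZ\,|\,X)$, and restrict to the block sums of $E^Y_0L(x)$. The other two pieces are $E^X_0C_{(YYZ|XX)}$ and $E^Z_0C_{(XYY|XZ)}$.

In the first piece, the entries of $X$ of residues $0,1$ add up to $p+1$. In $x$ they add up to $2p+1$, and the other entries of $X$ are as large as possible. So the first piece vanishes for these block sums. The second piece has torsion-free cohomology by $(**)$. Hence so does $E^Y_0C_\tau$ for these block sums, a contradiction.

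\smallskip
\emph{Case 2: $X$ contains the entry $1$.} Then $h_1=0$, so $k\geq2$. By our choice of order, $Z$ is the first or the last block. Thus $W=V_X^*\oplus V_Y^*$ is an $\n$-submodule or a quotient of $V^*$. The module $\Lambda^2V^*$ is filtered by $\Lambda^2W$, $V_Z^*\otimes W$ and $\Lambda^2V_Z^*$.

Let $\sigma=(XXYYZ\,|\,\emptyset)$. It has two more residues $0$ than $\rho$. So if $\sigma$ arises from a balanced type by lowering two residues, both steps change $1$ to $0$. We claim that $C(\Lambda^2W)_\sigma$ is acyclic.

The complex $C(\Lambda^2V^*)_\sigma$ is acyclic by Lemma \ref{link}. So is $(\Lambda^2V_Z^*\otimes C)_\sigma$, because $\sigma$ has only one residue $0$ in $Z$. The cohomology of $(V_Z^*\otimes C(W))_\sigma$ can only come from $C(W)_{\sigma'}$ with $\sigma'=(XXYY\,|\,Z)$. Now $C(V^*)_{\sigma'}$ is acyclic by Lemma \ref{link}, and $(V_Z^*\otimes C)_{\sigma'}$ is acyclic because $\sigma'$ has no residue $0$ in $Z$. Hence $C(W)_{\sigma'}$ is acyclic, and the claim follows.

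The graded pieces of $C(\Lambda^2W)_\sigma$ are quasi-isomorphic to
$$G_X=(\Lambda^2V_X^*\otimes C_{(YYZ|XX)})_\sigma,\qquad G=E^X_0E^Y_0C_\tau,\qquad G_Y=(\Lambda^2V_Y^*\otimes C_{(XXZ|YY)})_\sigma,$$
with $G$ in the middle. So there is a long exact sequence relating their cohomology. By $(**)$, $H^*(G_X)$ and $H^*(G_Y)$ are torsion-free.

We compute the rational cohomology by Theorem \ref{kostant} and Pieri's rule. Fix the entries of an extremal label whose residue is not $0$ or $1$, and fix the entry $z\in\{0,p,2p\}$ of $Z$. Put $S=\{0,p,2p\}\setminus\{z\}$.
\begin{itemize}
\item The complex $G_X$ contributes one Weyl character. Its entries of residue $0$ are $\{0,p\}$ in $X$ and $S$ in $Y$.
\item The complex $G_Y$ contributes one Weyl character, with $S$ in $X$ and $\{0,p\}$ in $Y$.
\item For $G$ we distribute the two elements of $S$ over $X$ and $Y$, and do the same with $0,p$, which come from $1,p+1$. Exactly two of the four choices have no repeated entry in a block. They give the two characters just listed.
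\end{itemize}
So the rank of $H^*(G)$ is the sum of the ranks of $H^*(G_X)$ and $H^*(G_Y)$. The connecting map between the latter two therefore vanishes rationally, and hence vanishes. Thus $H^*(G)$ is an extension of torsion-free modules. But $E^X_0E^Y_0L(x)\neq0$ by Lemma \ref{trans}(2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (a) holds. We can lower the parts until their sum is $p+2$ while keeping four of them positive. Suppose that (b) holds. Then $N-e\geq 2p+1$, so we can lower the parts to odd numbers with sum $2p+1$. Suppose that (c) holds and $p\geq5$. Then we can lower the sum to $p+4$ while keeping the parts at least $2,3,3$. In each case there is $p$-torsion, by Proposition \ref{exist} and Lemma \ref{change}(1). If (c) holds and $p\leq3$, then $N-e\geq7>2p$, so (b) holds.

Conversely, suppose that none of (a), (b), (c) holds. If $r\leq2$, the differential is zero. If $r\geq4$, or if $r=3$ and $N\leq2p$, then $T=0$ by Proposition \ref{small}.

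It remains to treat $r=3$ and $N>2p$. As $N-e$ is odd and (b) fails, $N-e\leq2p-1$. If the parts were at least $2,3,3$, we would have $N-e\geq7$. This would give $p\geq5$ and $N>2p>p+4$, so (c) would hold. Therefore $\bn$ has a part $1$ or two parts $2$. Moreover, either $N=2p+1$ and $e=2$, or $N=2p+2$ and $e=3$. The first possibility is covered by Proposition \ref{border}. In the second, $\bn$ is a permutation of $(2,2,2p-2)$, which we have excluded.
\end{proof}

The universal coefficient theorem now gives the statement over fields.

\begin{cor}
Let $k$ be a field of characteristic $p$, and assume that $\bn$ is not a permutation of $(2,2,2p-2)$. Then $H^*(\n,k)$ has the character given by Kostant's theorem if and only if none of {\rm(a)}, {\rm(b)}, {\rm(c)} holds. For example, if $\bn=(m,m,m)$ with $m\geq3$, this is the case exactly when $p>3m-4$.
\end{cor}

\end{document}
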